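# Characterising Categories of Models and the Bases for Enriched Weak $n$-Categories

Claude

*Autonomous unpublished manuscript*

## Abstract

Fujii proved that categories of models of algebraic theories are double limits, and that the Batanin–Leinster definition of weak $n$-category can be enriched over any locally presentable extensive category. We strengthen both theorems to characterisations.

In the first part we solve Fujii's problem of recognising the forgetful functors from categories of models. They are exactly the pullbacks of monadic functors, and they have an intrinsic description by quotients of a canonical comonad in profunctors. Over finite sets and over vector spaces this becomes a Beck-type theorem with no adjoint. Over $\mathbf{Set}$ no description by unique lifting conditions exists, and over a fixed finite category recognition is NP-complete.

In the second part we remove local presentability and show that extensivity cannot be removed. For a category with finite limits and $n\ge1$, the enriched Batanin–Leinster construction can be carried out if and only if the category is extensive.

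## 1 Introduction

### 1.1 Categories of models

Clones, operads and monads all serve to specify algebraic structure, and Fujii [F1] treats them uniformly. A *theory* is a monoid in a monoidal category, and a *metamodel* says how to interpret that monoidal category in a category $\mathcal C$. Together they determine a category of models with a forgetful functor to $\mathcal C$. We call a functor isomorphic over $\mathcal C$ to one of these a **model functor**.

Model functors are values of the right adjoint in a structure-semantics adjunction [F1, Theorem 4.1], and they have a double categorical universal property [F1, Theorem 5.5]. Neither theorem says which functors occur. That question is raised in [F1, §9.2] and called a major open problem in [F2], with Beck's monadicity theorem as the pattern for an answer.

Our answer has three components.

* Every functor $U\colon\mathcal A\to\mathcal C$ generates a comonad $H_U$ in profunctors. It is a model functor if and only if $\mathcal A$ is the category of group-like elements of a quotient of $H_U$. Equivalently, $U$ is a pullback of a monadic functor (Theorem 2.4).
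* Over vector spaces or non-empty finite sets no quotient is needed. The model functors are the faithful functors lifting images, intersections and pushouts of surjections (Theorem 3.3).
* In general the quotient cannot be avoided. Unique lifting conditions, such as Beck's, fail to describe the model functors into $\mathbf{Set}$ (Theorem 4.2). Over suitable finite bases, recognition is NP-complete (Theorem 4.3), and lifting conditions fail even without uniqueness (Theorem 4.4).

### 1.2 Higher dimensional categories

The second half of [F1], based on [CFP], asks which properties of $\mathbf{Set}$ are used in Leinster's definition of weak $n$-category [Le]. For an extensive category $\mathcal V$ with finite limits, the free strict $n$-dimensional $\mathcal V$-category monad is cartesian [F1, Theorem 7.12]; see also [W]. If $\mathcal V$ is moreover locally presentable, there is an initial operad with a contraction [F1, Theorem 8.4]. Its models are the weak $n$-dimensional $\mathcal V$-categories.

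We prove the converse of the first theorem (Theorem 5.1). We then prove the second without local presentability, and identify the operad (Theorem 6.3). This admits bases such as topological spaces and schemes.

### 1.3 Conventions

We use the universes of [F1]. Categories are large unless stated otherwise, and $\mathbf{SET}$ is the category of large sets. *Monadic* means strictly monadic. *Extensive* refers to all small coproducts. A colimit is *absolute* if every functor preserves it. A morphism $h$ is a *$U$-split epi* (or *mono*) if $Uh$ is a split epi (or mono).

# Part I. Forgetful functors from categories of models

## 2 Comonads in profunctors

We first isolate the data on which a category of models depends. We then show that these data can be replaced by a quotient of a comonad built from the forgetful functor alone.

### 2.1 Presentations and words

A **profunctor** on $\mathcal C$ is a functor $K\colon\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathbf{SET}$. For $x\in K(X,Y)$, $f\colon X'\to X$ and $g\colon Y\to Y'$, we write $gxf\in K(X',Y')$. Composition is
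$$(L\odot K)(X,Z)=\int^{Y}L(Y,Z)\times K(X,Y),$$
with elements written $y\otimes x$.

**Definition 2.1.** A **presentation** $\Phi$ on $\mathcal C$ consists of three profunctors and four natural transformations
$$\mathcal C(-,-)\xrightarrow{u}\Phi^0\xleftarrow{e}\Phi^1\xrightarrow{m}\Phi^2\xleftarrow{\phi}\Phi^1\odot\Phi^1,$$
subject to no axioms. An object of $\mathbf{Mod}(\Phi)$ is a pair $(X,\xi)$ with $\xi\in\Phi^1(X,X)$, $e(\xi)=u(\mathrm{id})$ and $m(\xi)=\phi(\xi\otimes\xi)$. A morphism $(X,\xi)\to(X',\xi')$ is a map $f\colon X\to X'$ with $f\xi=\xi'f$. ■

A theory $(T,e,m)$ and a metamodel $\Phi$ give a presentation on $\Phi_I,\Phi_T,\Phi_{T\otimes T}$. Its category of models is, by definition, that of [F1, §3.2.2].

A comonad $(K,\varepsilon,\delta)$ for $\odot$ gives a presentation on $\mathcal C(-,-),K,K\odot K$. The objects of $\mathbf{Mod}(K)$ are the **group-like** elements: those with $\varepsilon\xi=\mathrm{id}$ and $\delta\xi=\xi\otimes\xi$.

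**Definition 2.2.** For $U\colon\mathcal A\to\mathcal C$, put
$$H_U(X,Y)=\int^{A}\mathcal C(UA,Y)\times\mathcal C(X,UA).$$
This profunctor is generated by elements $\iota_A\in H_U(UA,UA)$, subject to $(Uh)\iota_A=\iota_B(Uh)$ for $h\colon A\to B$. It is a comonad with $\varepsilon(g\iota_Af)=gf$ and $\delta(g\iota_Af)=g\iota_A\otimes\iota_Af$. The **comparison functor** $\mathcal A\to\mathbf{Mod}(H_U)$ sends $A$ to $(UA,\iota_A)$. ■

A functor $\mathcal A\to\mathbf{Mod}(K)$ over $\mathcal C$ is the same thing as a comonad morphism $H_U\to K$. It therefore extends to $\mathbf{Mod}(H_U)$.

We represent $g\iota_Af$ by the **word** $(g,A,f)$, and $g\iota_Bt\otimes\iota_Af$ by the word $(g,B,t,A,f)$. The objects in a word are its **letters**. A **slide** along $h\colon A\to A'$ exchanges the segments
$$(v\circ Uh,\ A,\ u)\quad\text{and}\quad(v,\ A',\ Uh\circ u).$$
By the Yoneda lemma, two words represent the same element exactly when a chain of slides joins them. Thus $r\iota_As$ is group-like if and only if $rs=\mathrm{id}$ and a chain joins
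$$(r,A,\mathrm{id},A,s)\quad\text{and}\quad(r,A,sr,A,s).\tag{2.1}$$

**Definition 2.3.** A **congruence** on a comonad $K$ is a family of equivalence relations $\sim$ on the sets $K(X,Y)$, compatible with both actions, with the following property. If $x\sim x'$, then $\varepsilon x=\varepsilon x'$, and $\delta x,\delta x'$ have the same image in $(K/{\sim})\odot(K/{\sim})$. ■

The quotient $K/{\sim}$ is then a comonad. The equivalence relation generated by a family of congruences is again a congruence.

### 2.2 The characterisation

**Theorem 2.4.** *For a functor $U\colon\mathcal A\to\mathcal C$ the following are equivalent.*

1. *$U$ is a model functor.*
2. *$\mathcal A\cong\mathbf{Mod}(\Phi)$ over $\mathcal C$ for some presentation $\Phi$.*
3. *For some congruence $\sim$ on $H_U$, the functor $\mathcal A\to\mathbf{Mod}(H_U/{\sim})$, $A\mapsto(UA,\iota_A)$, is an isomorphism.*
4. *$\mathcal A\cong\mathbf{Mod}(K)$ over $\mathcal C$ for some comonad $K$.*
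5. *$U$ is a pullback of a monadic functor.*
6. *$U$ is a pullback of a comonadic functor.*

*Proof.* The implications 1⇒2 and 3⇒4 are immediate.

2⇒3. Let $\mathcal A=\mathbf{Mod}(\Phi)$ and write $A=(UA,\xi_A)$. Define $q\colon H_U\to\Phi^1$ by $q(\iota_A)=\xi_A$. Checking on generators gives
$$eq=u\varepsilon,\qquad mq=\phi\,(q\odot q)\,\delta.$$
Let $\sim$ be the largest congruence contained in the kernel of $q$, and put $K=H_U/{\sim}$. Both equations descend to $K$. Hence $(X,\xi)\mapsto(X,q\xi)$ is a functor $Q\colon\mathbf{Mod}(K)\to\mathcal A$ over $\mathcal C$, left inverse to the functor in 3.

Take $(X,\xi)\in\mathbf{Mod}(K)$ and let $A=Q(X,\xi)$. The elements $\xi$ and $\iota_A$ of $K$ are group-like and have the same image under $q$. Identify $g\xi f$ with $g\iota_Af$ for all $f$ and $g$. This generates a congruence on $K$, because the two elements have counit $gf$ and comultiplications $g\xi\otimes\xi f$ and $g\iota_A\otimes\iota_Af$. Its preimage in $H_U$ is a congruence contained in the kernel of $q$. By maximality, $\xi=\iota_A$.

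The two functors are therefore inverse on objects. Both categories are faithful over $\mathcal C$, so the functors are inverse.

4⇒6. The formula $(GP)(X)=\int^YP(Y)\times K(X,Y)$ defines a comonad $G$ on presheaves, with $G(\mathbf yX)=K(-,X)$. By the Yoneda lemma, $G$-coalgebra structures on $\mathbf yX$ are the group-like elements of $K(X,X)$, and the morphisms correspond. The presheaves $G^k\mathbf yX$ span a large full subcategory $\mathcal D$ closed under $G$. Hence $\mathbf{Mod}(K)\to\mathcal C$ is the pullback of the comonadic functor $\mathcal D_G\to\mathcal D$ along $\mathbf y$.

5⇒1. Suppose $U$ is the pullback of $\mathcal D^S\to\mathcal D$ along $J\colon\mathcal C\to\mathcal D$. The monad $S$ is a theory in $[\mathcal D,\mathcal D]$. Restricting the standard metamodel along $J$ gives the metamodel $\Phi_F(X,Y)=\mathcal D(FJX,JY)$. A model is an object $X$ with an $S$-algebra structure on $JX$, as required.

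Finally, condition 4 is invariant under passing to opposite categories, which exchanges 5 and 6. So 4⇒6 gives 4⇒5, and 5⇒4 gives 6⇒4. □

Condition 3 refers to nothing but $U$. The next two sections examine when $\sim$ can be taken to be equality.

## 3 A Beck-type theorem

Over some bases, chains of slides can be straightened. Theorem 2.4 then reduces to three familiar closure properties.

**Definition 3.1.** A category $\mathcal C$ has **absolute subquotients** if the following hold.

* **(S1)** Every morphism is a split epi followed by a split mono.
* **(S2)** Any two split epis with a common domain which admit a cocone have an absolute pushout.
* **(S3)** Any two split monos with a common codomain which admit a cone have an absolute pullback. ■

The legs of a pushout $P$ as in (S2) are split epis, as one sees by applying $\mathcal C(P,-)$. The dual holds for (S3).

**Example 3.2.** Let $e_1,e_2$ be split epis with sections $s_1,s_2$, and put $p_i=s_ie_i$. Suppose that some composite $p$ of copies of $p_1,p_2$ satisfies $pp_1=p=pp_2$. Then $p$ is idempotent, and a map $v$ factors through both $e_i$ exactly when $vp=v$. These equations survive any functor, so a splitting of $p$ is an absolute pushout. There is a dual criterion for pullbacks.

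For vector spaces over a field, a basis adapted to two given subspaces makes the $p_i$ commute. So vector spaces, and finite-dimensional ones, have absolute subquotients.

So do non-empty finite sets. For (S3), retract onto each of two subsets by sending its complement to one common point; these retractions commute. For (S2), call two elements adjacent if some $e_i$ identifies them, and choose a root in each connected component. Let $s_i$ select in each fibre an element nearest to the root. Then $p_1p_2$ fixes the roots and brings every other element strictly closer to its root. A large power of $p_1p_2$ serves as $p$. ■

**Theorem 3.3.** *Let $\mathcal C$ have absolute subquotients. A functor $U\colon\mathcal A\to\mathcal C$ is a model functor if and only if it is faithful and satisfies the following.*

* **(B1)** *Let $h\colon A\to B$, and let $Uh=me$ with $e\colon UA\to X$ a split epi and $m$ a split mono. Then there is a unique object $I$ over $X$ such that $e$ and $m$ underlie morphisms $A\to I\to B$.*
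* **(B2)** *Given $U$-split epis $A\to A_1$, $A\to A_2$ and an absolute pushout $P$ of their images, there is an object over $P$ for which both legs underlie morphisms.*
* **(B3)** *The dual of (B2).*

*In this case the comparison functor $\mathcal A\to\mathbf{Mod}(H_U)$ is an isomorphism.*

*Proof.* **Necessity.** Let $\mathcal A=\mathbf{Mod}(K)$. Suppose that $\xi$ is group-like, $e$ has a section $s$, and $\zeta e=e\xi$. Then $\zeta=e\xi s$, so $\varepsilon\zeta=\mathrm{id}$ and
$$\delta\zeta=e\xi\otimes\xi s=\zeta e\otimes\xi s=\zeta\otimes\zeta.$$
Thus $\zeta$ is determined by $\xi$ and is group-like.

For (B1), let $h=me\colon(X,\xi)\to(Y,\eta)$ and put $\zeta=e\xi s$. Then $m\zeta=\eta hs=\eta m$. Hence $m\zeta e=\eta h=me\xi$, and cancelling the split mono $m$ gives $\zeta e=e\xi$.

For (B2), let $e_i\colon(X,\xi)\to(X_i,\xi_i)$ have pushout legs $v_i$, and put $v=v_ie_i$. The functor $K(-,P)$ turns the pushout into a pullback, and $v_i\xi_ie_i=v\xi$ for both $i$. So some $\zeta$ satisfies $\zeta v_i=v_i\xi_i$. It is group-like because $\zeta v=v\xi$. Condition (B3) is dual.

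**Sufficiency.** We identify morphisms of $\mathcal A$ with their images. First we establish cancellation:

$(*)$ if $e\colon A\to A'$ is a $U$-split epi and $te$ is a morphism $A\to B$, then $t$ is a morphism $A'\to B$; dually for $U$-split monos.

Factor $t=me'$ by (S1). By (B1) there is $I$ with morphisms $e'e\colon A\to I$ and $m\colon I\to B$. The pair $e,e'e$ has an absolute pushout with legs $e'$ and $\mathrm{id}$. So (B2) gives morphisms $e'\colon A'\to I'$ and $\mathrm{id}\colon I\to I'$. Uniqueness in (B1) forces $I=I'$, which proves $(*)$.

Next we orient the slides. A **reduction** is a replacement of either form
$$(ve,A,u)\rightsquigarrow(v,A',eu),\qquad(v,A,mu)\rightsquigarrow(vm,A',u),$$
where $e\colon A\to A'$ is a $U$-split epi and $m\colon A'\to A$ is a $U$-split mono. By (S1) and (B1), reductions generate the same equivalence relation as slides.

Any two reductions of a word can be brought together by one further reduction each. There are three cases.

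* They act on the same letter and have the same kind. For epis $e_1,e_2$, the map leaving the letter gives a cocone. We reduce both words to the pushout, using (S2) and (B2). The case of monos is dual.
* They act on the same letter, along $m$ and $e$. Write $em=m'e'$ using (S1) and (B1), and reduce along $e'$ and $m'$ respectively.
* They act on different letters of $(g,B,t,A,f)$. They then commute, the only issue arising when both divide $t$, as $t=t'e=mt''$. In that case a section $s$ of $e$ gives a diagonal $d=t''s$ with $md=t'$ and $de=t''$.

By the Church–Rosser argument, equivalent words have a common reduct.

Suppose $f\iota_A=\iota_Bf$, and let $(v,I,u)$ be a common reduct of $(f,A,\mathrm{id})$ and $(\mathrm{id},B,f)$. By $(*)$ and induction along the first reduction sequence, $u$ is a morphism $A\to I$. Likewise the second shows that $v$ is a morphism $I\to B$. So $f=vu$ is a morphism. The comparison functor is therefore fully faithful, and it is injective on objects by uniqueness in (B1).

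Finally, let $\xi=r\iota_As$ be group-like on $X$. Let $(g,B,t,A',f)$ be a common reduct of the two words (2.1). Then $gtf=\mathrm{id}$ and $\xi=gt\,\iota_{A'}f$.

The middle map of the first word is a morphism of $\mathcal A$, and by $(*)$ reductions preserve this property. The second word satisfies $t=tfgt$. Reductions preserve this equation too, since they compose it with a map or cancel an epi or a mono from it.

So the morphism $t$ factors through $X$ as the split epi $gt$ followed by the split mono $tf$. By (B1), $gt$ is a morphism $A'\to I$ for some $I$ over $X$. Hence $\xi=\iota_I\,gtf=\iota_I$. □

For the category of *all* finite sets, add one condition: if $UA=\emptyset$ and $f\iota_A=\iota_Bf$ in $H_U$, then $f$ is a morphism $A\to B$. This is necessary by Theorem 2.4. It suffices because words starting at a non-empty set involve only non-empty sets, and every element of $H_U(\emptyset,\emptyset)$ is some $\iota_A$.

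## 4 Obstructions to Beck-type theorems

A functor $k\colon\mathcal X\to\mathcal Y$ over $\mathcal C$ defines a **lifting condition** on $U$: every functor $\mathcal X\to\mathcal A$ over $\mathcal C$ must extend along $k$. If the extension must also be unique, we speak of a **unique lifting condition**. Faithfulness and the strict creation of specified limits or colimits can be expressed by unique lifting conditions.

A class defined by lifting conditions is closed under retracts in $\mathbf{CAT}/\mathcal C$. A class defined by unique ones is also closed under equalisers. We show that model functors have neither closure property in general.

### 4.1 The category of sets

Let $\mathcal J$ be the free category on the graph
$$A_0\xrightarrow{i}A_1\xleftarrow{d}A_2\xrightarrow{c}A_3\xleftarrow{j}A_4\xleftarrow{a}A_5\xrightarrow{b}A_6.$$
Define $V\colon\mathcal J\to\mathbf{Set}$ by
$$VA_0=\mathbb Z_{\le0}\sqcup\{\star\},\quad VA_1=VA_2=VA_3=\mathbb Z\sqcup\{\star\},\quad VA_4=VA_5=\mathbb Z,\quad VA_6=\mathbb Z_{\ge0}.$$
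The maps $i,j$ are inclusions, and $c,d$ fix $\star$. On integers the other maps are:

| | $c(n)$ | $d(n)$ | $a(n)$ | $b(n)$ |
|---|---|---|---|---|
| $n\le0$ | $\lceil n/2\rceil$ | $\lfloor n/2\rfloor$ | $n$ | $0$ |
| $n\ge0$ | $n$ | $n$ | $\lfloor n/2\rfloor$ | $\lceil n/2\rceil$ |

A map factoring through both $c$ and $d$ is constant on $\mathbb Z_{\le0}$. A map factoring through both $a$ and $b$ is constant. We write $!$ for a map to a singleton and $0$ for a map with constant value $0$.

**Lemma 4.1.** *The element $\zeta={!}\,\iota_{A_4}0$ of $H_V(1,1)$ is group-like. In $\mathbf{Mod}(H_V)$ there is no morphism, in either direction, between an object over a singleton and an object over any other set.*

*Proof.* Abbreviate $(!,B,t,A,0)$ to $[B,t,A]$. Let $\sigma(n)=n$ for $n\le0$ and $\sigma(n)=2n$ for $n\ge0$. Let $p(n)=\max(n,0)$, and extend $p$ to $p'$ by $p'(\star)=0$. Then
$$a\sigma=\mathrm{id},\quad b\sigma=b\sigma p,\quad p'j=p,\quad p'c=p'=p'd,\quad p'i=0.$$
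These equations give the chain
$$[A_4,\mathrm{id},A_4],\ [A_5,\sigma,A_4],\ [A_6,b\sigma,A_4],\ [A_5,\sigma p,A_4],\ [A_4,p,A_4],$$
$$[A_4,p',A_3],\ [A_4,p',A_2],\ [A_4,p',A_1],\ [A_4,0,A_0].$$
The last word slides back to $[A_4,0,A_4]$, so $\zeta$ is group-like.

Now let $\xi=r\iota_As$ be group-like on a set $X$ which is not a singleton. The existence of $r$ gives $|X|\ge2$. Fix a chain joining the words (2.1), with slides along generating arrows.

The **exits** of a word $(g,B,t,A',f)$ are the pairs $(B,g)$ and $(A',gt)$. A slide fixes one exit and moves the other by $(C,vh)\leftrightarrow(C',v)$. So all exits in the chain are connected to $(A,r)$ by the slides used. Their maps are non-constant, since $gtf=\mathrm{id}$.

Each of the following classes of pairs is closed under slides.

* Type I: pairs $(A_k,v)$ with $k\le5$ and $v$ non-constant on $\mathbb Z_{\le0}$.
* Type II: pairs $(A_6,v)$ and $(A_5,vb)$ with $v$ non-constant.

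Indeed, $i,d,c,j,a$ map $\mathbb Z_{\le0}$ onto itself. A pair of type I cannot slide along $b$, and a pair of type II cannot slide along $a$.

We also use three properties of the middle map $t$. Each is unchanged when either letter slides along one of the arrows listed.

* $(-)$: $t(n)\to-\infty$ as $n\to-\infty$, for the arrows $i,d,c,j,a$.
* $(+)$: $t(n)\to+\infty$ as $n\to+\infty$, for the arrows $d,c,j,a,b$.
* $(\star)$: $t(\star)=\star$, for the arrows $i,d,c$.

This holds because, on the relevant half-line, each of these arrows is a monotone surjection with finite fibres, and only $\star$ is sent to $\star$. The chain starts at $t=\mathrm{id}$ and ends at $t=sr$.

If $A_6$ occurs in the chain, all exits have type II. Only $b$ is used, so $sr$ satisfies $(+)$.

If $A_6$ does not occur, $sr$ satisfies $(-)$. Then $r$ is non-constant on $\mathbb Z_{\le0}$, so all exits have type I. If $A_0$ does not occur either, $sr$ satisfies $(+)$. If $A_0$ occurs, then $c$ is not used, since otherwise some exit over $A_2$ would factor through both $c$ and $d$. In that case only $i$ and $d$ are used, and $sr$ satisfies $(\star)$.

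We have shown two things in all cases.

1. The pair $(A,r)$ has type I or II.
2. The set $s(X)$ is unbounded above, or contains both $\star$ and an integer. (Here we use that $s$ is injective and $|X|\ge2$.)

A morphism $x\colon1\to X$ from an object over a singleton would join $(r,A,sx)$ to a word $(v,B,u)$ with $v$ constant. This contradicts 1.

A morphism to an object over a singleton would join $(!,A,s)$ to a word $(!,B,u)$ with $u$ constant. But no slide changes whether the image of $u$ is unbounded above, contains $\star$, or contains an integer. This contradicts 2. □

**Theorem 4.2.** *Model functors into $\mathbf{Set}$ are not closed under equalisers in $\mathbf{CAT}/\mathbf{Set}$. Hence no collection of unique lifting conditions characterises them. Moreover, there is a model functor into $\mathbf{Set}$ whose comparison functor is not surjective on objects.*

*Proof.* By Lemma 4.1, $\mathcal B=\mathbf{Mod}(H_V)$ is a coproduct $\mathcal B^\circ\sqcup\mathcal B^1$, where $\mathcal B^1$ consists of the objects over singletons. The comparison functor sends $\mathcal J$ into $\mathcal B^\circ$.

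Suppose $\mathcal B^\circ\cong\mathbf{Mod}(K)$ over $\mathbf{Set}$. The induced map $H_V\to K$ would send $\zeta$ to an object of $\mathcal B^\circ$ over a singleton, and there is none. So $\mathcal B^\circ\to\mathbf{Set}$ is not a model functor.

On the other hand, $\mathcal B\sqcup\mathcal B=\mathbf{Mod}(H_V\times\{0,1\})$ is a category of models. The subcategory $\mathcal B^\circ$ is the equaliser of two functors $\mathcal B\to\mathcal B\sqcup\mathcal B$. One is the first coprojection, and the other sends $\mathcal B^1$ to the second copy instead.

Finally, let $U\colon\mathcal B\to\mathbf{Set}$ be the forgetful functor. The image of $\zeta$ in $H_U$ is group-like on a singleton, and all its words have their letter in $\mathcal B^\circ$. It is therefore not of the form $\iota_B$. □

### 4.2 Finite bases

Let $\mathcal C_0$ have objects $A_0,\dots,A_6,1$. Its morphisms are the functions generated by the six arrows of $\mathcal J$ together with
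$$\sigma\colon A_4\to A_5,\quad p\colon A_4\to A_4,\quad p'\colon A_1\to A_4,\quad p'\colon A_3\to A_4,\quad !\colon A_k\to1,\quad0\colon1\to A_k.$$
This category is finite. Indeed, every cycle of generators meets $A_4$ or $1$, the endomorphisms of $A_4$ are $\mathrm{id},p,0$, and all maps preserve $0$.

Let $H_0$ be the comonad of $\mathcal J\to\mathcal C_0$. Then $H_0(1,1)=\{\zeta\}$, and the chain in Lemma 4.1 shows that $\zeta$ is group-like. The finite category $\mathcal B_0=\mathbf{Mod}(H_0)$ maps to $\mathcal B$ over $\mathcal C_0\to\mathbf{Set}$. Hence $\mathcal B_0=\mathcal B_0^\circ\sqcup\{\zeta\}$.

**Theorem 4.3.** *There is a finite category $\mathcal C$ for which it is NP-complete to decide whether a functor from a finite category to $\mathcal C$ is a model functor.*

*Proof.* A congruence as in Theorem 2.4(3) is a certificate that can be checked in polynomial time. We reduce from 3-colourability, which is NP-complete [GJ].

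Let $\mathcal P$ be the category with two parallel arrows, so that directed graphs are functors $\mathcal P\to\mathbf{Set}$. Put $\mathcal C=\mathcal C_0\times\mathcal P$. For finite graphs $G,G'$, with categories of elements $\operatorname{el}G$ and $\operatorname{el}G'$, consider
$$\mathcal A=(\mathcal B_0^\circ\times\operatorname{el}G)\sqcup(\{\zeta\}\times\operatorname{el}G')\longrightarrow\mathcal C.$$
We claim that this is a model functor exactly when there is a graph homomorphism $G\to G'$. Taking $G'$ to be the complete loopless symmetric graph on three vertices then proves the theorem.

Suppose $\mathcal A\cong\mathbf{Mod}(K)$. For $y\in G(Z)$, the copy of $\mathcal J$ indexed by $y$ sends $\zeta$ to a group-like element $(!,\mathrm{id})\,\iota_{(A_4,y)}(0,\mathrm{id})$ over $(1,Z)$. This is an element of $G'(Z)$. The assignment is functorial in $y\in\operatorname{el}G$, so it is a homomorphism $G\to G'$.

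Conversely, let $w\colon G\to G'$ be a homomorphism. Call the elements $0\zeta!$ of $H_0$ *trivial*; they form a subprofunctor. Let $\Phi^1((X,Z),(X',Z'))$ consist of the pairs $(x,y)$ with $x\in H_0(X,X')$, where $y\in G'(Z')$ if $x$ is trivial and $y\in G(Z')$ otherwise. Morphisms of $\mathcal C_0$ act on $x$, and morphisms of $\mathcal P$ act covariantly on $y$. We apply $w$ whenever an action makes $x$ trivial.

Complete this to a presentation with $\Phi^0=\mathcal C_0(-,-)$ and $\Phi^2=H_0\odot H_0$, ignoring the $\mathcal P$-components. Its models are the pairs $(x,y)$ with $x$ group-like. Since $\zeta$ is the only trivial group-like element, these are the objects of $\mathcal A$.

If $f\colon x\to x'$ lies in $\mathcal B_0^\circ$, then $fx$ is non-trivial. Otherwise $!x={!}fx=\zeta!$ would give a morphism $x\to\zeta$. So the morphisms of models are also those of $\mathcal A$, and Theorem 2.4 applies. □

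**Theorem 4.4.** *Over some finite category, model functors are not closed under retracts. Hence no collection of lifting conditions characterises them.*

*Proof.* Enlarge $\mathcal C_0$ by an object $L$ and a freely adjoined arrow $k\colon L\to A_4$. Then adjoin a new zero morphism $z$ to each hom-set, and a zero object $O$. Composites of morphisms other than $z$ are never $z$. Enlarge $\mathcal J$ by the arrows $k\colon L\to A_4$ and $z\colon L\to O$. Let $H_1$ be the resulting comonad and $\mathcal M=\mathbf{Mod}(H_1)$.

A word starting in $\mathcal C_0$ whose composite is not $z$ lies entirely in $\mathcal C_0$. So the objects of $\mathcal M$ over $\mathcal C_0$, and the morphisms between them other than $z$, are those of $\mathcal B_0$. We check that $\zeta$ is still isolated.

* Slides starting from $(z,A_4,0)$ never make the incoming map equal to $z$. So $z$ is not a morphism out of $\zeta$.
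* Slides starting from $(!,A_4,z)$ never make the outgoing map equal to $z$. So $z$ is not a morphism into $\zeta$.
* The only remaining candidate is $!k\colon\iota_L\to\zeta$. It would join $(!,A_4,k)$ to $(!,A_4,0!k)$. The only word with letter $L$ in such a chain is $(!k,L,\mathrm{id})$, whose only neighbour is $(!,A_4,k)$. Removing $k$ would thus give a morphism $\iota_{A_4}\to\zeta$ in $\mathcal B_0$, which does not exist.

Hence $\mathcal M=\mathcal M^\circ\sqcup\{\zeta\}$. The category $\mathcal A=\mathcal M^\circ\sqcup\mathcal M^\circ\sqcup\{\zeta\}$ is a retract of the category of models $\mathcal M\sqcup\mathcal M$.

Suppose $\mathcal A\cong\mathbf{Mod}(K)$. The two copies of the enlarged diagram give two comonad morphisms $H_1\to K$. Both send $\zeta$ to the unique object over $1$. Sliding along $k$ and $z$ shows that $\iota_O=z\zeta z$ in $H_1$, so both morphisms agree on $\iota_O$. But they send $\iota_O$ to different copies of $\mathcal M^\circ$, a contradiction. □

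### 4.3 Related work

Fujii [F2] reduces the recognition problem to a single monoidal category, and notes that model functors are faithful amnestic isofibrations.

The closest earlier results are those of Lucatelli Nunes. Forgetful functors of lax descent categories create absolute limits and colimits, and are monadic when they have a left adjoint [LN2]. Our comparison functor is, unravelled, his comparison for the two-dimensional cokernel diagram [LN1]. Theorem 4.2 shows that iterating that construction can produce new objects.

Chains of slides are a form of the zigzags of Isbell [I] and Paré [P]. Group-like elements are borrowed from the theory of corings [BW]. Describing algebras by a pullback along a Yoneda embedding goes back to Linton [Li], and creation conditions without an adjoint were studied by Rosický [R].

# Part II. Weak $n$-dimensional $\mathcal V$-categories

## 5 Extensivity is necessary

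Let $\mathcal V$ have finite limits. A $\mathcal V$-graph consists of a small set of objects and a hom-object in $\mathcal V$ for each ordered pair. Iterating graphs and cartesian enrichment gives the forgetful functor
$$U^{(n)}\colon\mathcal V\text{-}\mathbf{Cat}^{(n)}\to\mathcal V\text{-}\mathbf{Gph}^{(n)}.$$
Pullbacks of graphs are computed on objects and on hom-objects [F1, Proposition 6.7]. A monad is **cartesian** if it preserves pullbacks and the naturality squares of its unit and multiplication are pullbacks.

**Theorem 5.1.** *Let $\mathcal V$ have finite limits and let $n\ge1$. The following are equivalent.*

1. *$\mathcal V$ is extensive.*
2. *$U^{(n)}$ has a left adjoint, and the induced monad is cartesian.*
3. *$U^{(n)}$ has a left adjoint, and the induced monad preserves pullbacks and has a cartesian unit.*

No colimits in $\mathcal V$ are assumed in 2 or 3.

*Proof.* The implication 1⇒2 is [F1, Theorem 7.12], and 2⇒3 is trivial. Assume 3, with left adjoint $F$, monad $T$ and unit $\eta$. We use the same name for an object of a graph and its image under $\eta$.

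**Step 1: reduction to $n=1$.** Let $n\ge2$. In dimension $n-1$, the empty graph and the empty category are strict initial objects. For a graph $X$ of that dimension, let $\Sigma X$ have objects $s,t$, with $\Sigma X(s,t)=X$ and the other homs empty. For a category $C$ define $\Sigma C$ in the same way, but with terminal endo-homs.

Put $C_X=(F\Sigma X)(s,t)$. We claim that $\eta_{s,t}\colon X\to U^{(n-1)}C_X$ is a universal arrow. A map $v\colon X\to U^{(n-1)}C$ induces $\bar v\colon F\Sigma X\to\Sigma C$, whose $(s,t)$-component extends $v$.

For uniqueness, let $l\colon F\Sigma X\to\Sigma C_X$ be induced by $\eta_{s,t}$, and let $k\colon\Sigma C_X\to F\Sigma X$ be the evident functor. Then $kl=\mathrm{id}$, so $l_{s,t}=\mathrm{id}$. If $h\colon C_X\to C$ extends $v$, then $\Sigma h\circ l=\bar v$, and so $h=\bar v_{s,t}$.

Thus $U^{(n-1)}$ has a left adjoint, with monad $X\mapsto(T\Sigma X)(s,t)$. Since $\Sigma$ preserves pullbacks, condition 3 holds for $n-1$. From now on $n=1$.

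**Step 2: a strict initial object.** Let $N$ be the endo-hom of the free $\mathcal V$-category on the terminal graph. It has an identity $j\colon1\to N$ and a generator $\gamma\colon1\to N$. Let $Z\subseteq1$ be their equaliser.

For any graph $G$ we have maps $\lambda\colon TG(x,y)\to N$, preserving identities and composition. Since $\eta$ is cartesian, $\eta_{x,y}\colon G(x,y)\to TG(x,y)$ is the pullback of $\gamma$ along $\lambda$. In particular it is monic.

Apply this to the one-object graph with hom $X$. The identity, restricted to $Z$, lies over $\gamma$. It therefore gives a map $z_X\colon Z\to X$, natural in $X$. As $Z$ is subterminal, $z_Z=\mathrm{id}$. So every $f\colon Z\to X$ equals $fz_Z=z_X$, and $Z$ is initial.

Let $w\colon X\to Z$. Call a map out of $X$ *null* if it factors through $w$. There is exactly one null map into each object, and every map factoring through $1$ is null.

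Let $G$ have objects $x,y$, with $G(y,y)=X$ and the other homs $1$. Consider the ordinary category whose arrows are the maps from $X$ into the homs of $TG$. Identities are null, and so are composites of null arrows. Let $a\colon x\to y$ and $b\colon y\to x$ be null, so that $ab=\mathrm{id}_y$. Let $f=\eta_{y,y}$.

The maps $\lambda a$, $\lambda f$ and $\lambda b$ are null. Hence $\lambda(bfa)$ is null, and so equals $\gamma\circ{!}$. Therefore $bfa$ factors through $G(x,x)=1$ and is null. It follows that $f=a(bfa)b$ is null, that is, $f=f\circ z_Xw$. Since $f$ is monic, $z_Xw=\mathrm{id}$. Thus $w$ is invertible, and $Z$ is a strict initial object $0$.

**Step 3: coproducts.** For a small family $A=(A_i)_{i\in I}$, let $G_A$ have objects $s$, $t$ and $m_i$ for $i\in I$. Put $G_A(s,m_i)=A_i$ and $G_A(m_i,t)=1$, and let the other homs be $0$.

A cocone $f_i\colon A_i\to C$ defines a $\mathcal V$-category $D(C,f)$ on the same objects. It is obtained from $G_A$ by replacing the endo-homs by $1$ and the $(s,t)$-hom by $C$, with composition given by the $f_i$. Strictness of $0$ makes this well defined.

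Put $S=TG_A(s,t)$, and let $\sigma_i\colon A_i\to S$ be the composites of generators. The induced functor $FG_A\to D(C,f)$ gives $h\colon S\to C$ with $h\sigma_i=f_i$. As in Step 1, the composite $FG_A\to D(S,\sigma)\to FG_A$ is the identity, so its first factor is the identity on $S$. Any $h$ with $h\sigma_i=f_i$ is therefore the $(s,t)$-component of the induced functor $FG_A\to D(C,f)$. Thus $S=\coprod_iA_i$.

**Step 4: extensivity.** The assignment $A\mapsto G_A$ preserves pullbacks, as a functor on the category $\mathbf{Fam}(\mathcal V)$ of small families. By Step 3, so does $\coprod\colon\mathbf{Fam}(\mathcal V)\to\mathcal V$. We apply this twice.

Given $B\to S=\coprod A_i$, pull back the map of families $(A_i)\to(S)$ along $(B)\to(S)$. This shows that $B=\coprod_i(A_i\times_SB)$.

Given maps $B_i\to A_i$, pull back the inclusion $(A_k)\to(A_i)_{i\in I}$ along $(B_i)\to(A_i)$. This shows that $B_k$ is the pullback of $\coprod B_i\to\coprod A_i$ along the $k$-th coprojection.

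These two properties are the criterion for extensivity in [F1, Proposition 6.9]. □

## 6 The initial operad with a contraction

We now assume that $\mathcal V$ is extensive with finite limits, and write $T$ for the monad of Section 5. A **collection** is an object $\mathrm{ar}\colon P\to T1$ of the slice category. Collections form a monoidal category, whose structure is built from pullbacks and the monad $T$. Its monoids are the **operads** [F1, §2.6].

### 6.1 Change of base

**Lemma 6.1.** *Let $E\colon\mathcal V\to\mathcal V'$ be a functor between extensive categories with finite limits, preserving finite limits and small coproducts. The induced functor on $n$-dimensional graphs preserves finite limits and commutes with the monads up to canonical isomorphism. It therefore induces a strong monoidal functor on collections.*

*Proof.* Limits of enriched graphs and categories are computed on objects and homs. Coproducts are disjoint unions with initial homs between the summands. So the functors induced by $E$ preserve finite limits and small coproducts in every dimension.

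The left adjoint in dimension $n+1$ first applies the left adjoint in dimension $n$ to the homs. It then forms a free enriched category, whose homs are coproducts of finite products [F1, Proposition 7.1 and Definition 7.7]. By induction, the mate of $U^{(n)}E=EU^{(n)}$ is invertible. □

The lemma applies to $\Delta\colon\mathbf{Set}\to\mathcal V$, $S\mapsto\coprod_S1$. This functor preserves pullbacks because, in an extensive category, pullbacks distribute over coproducts and coproducts of pullback squares are pullbacks [F1, §6.2].

The lemma also applies to the functor from $\mathcal V$ to the terminal category. Let $n\ge1$. An $n$-dimensional $\mathcal V$-graph $P$ is an ordinary $(n-1)$-graph $\tau P$, together with a **top hom** $P(a,b)\in\mathcal V$ for each parallel pair of $(n-1)$-cells. The induced functor is this truncation $\tau$, with values in ordinary $(n-1)$-dimensional collections.

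The functor $\tau$ has a right adjoint $Q\mapsto Q^\sharp$, given by
$$\tau Q^\sharp=Q,\qquad Q^\sharp(a,b)=T1(\mathrm{ar}\,a,\mathrm{ar}\,b).$$
The unit $u_P\colon P\to(\tau P)^\sharp$ is the identity on truncations and the arity map on top homs. Since $\tau$ is strong monoidal, the adjunction lifts to operads [K].

### 6.2 Contractions

By [F1, Definitions 8.1 and 8.2], a contraction on $P$ is a choice of fillers against $n+2$ maps. Unravelled, it consists of the following.

* **(C1)** For each $k\le n-1$, each parallel pair $a,b$ of $(k-1)$-cells of $P$, and each $k$-cell $\pi\colon\mathrm{ar}\,a\to\mathrm{ar}\,b$ of $T1$, a chosen $k$-cell $a\to b$ over $\pi$. For $k=0$ there is no pair $a,b$.
* **(C2)** For each top hom, fillers against $0\to1$ and $1+1\to1$.

The fillers in (C2) exist exactly when
$$\mathcal V(1,P(a,b))\to\mathcal V(1,T1(\mathrm{ar}\,a,\mathrm{ar}\,b))$$
is bijective. They are then unique, and every morphism over $T1$ preserves them.

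The data (C1) depend only on $\tau P$, and we call them a **precontraction**. The term comes from Leinster's treatment of the top dimension over $\mathbf{Set}$ [Le, §9.3].

Let $\mathbf{OC}_{\mathcal V}$ be the category of operads with a contraction. Let $\mathbf{Pre}$ be the category of ordinary $(n-1)$-dimensional operads with a precontraction. It does not depend on $\mathcal V$. Every $Q^\sharp$ satisfies (C2), so $\tau\dashv(-)^\sharp$ gives an adjunction between $\mathbf{OC}_{\mathcal V}$ and $\mathbf{Pre}$.

**Proposition 6.2.** *The functor $(-)^\sharp\colon\mathbf{Pre}\to\mathbf{OC}_{\mathcal V}$ is also left adjoint to $\tau$.*

*Proof.* Let $P\in\mathbf{OC}_{\mathcal V}$. Call a collection $Y$ *discrete* if each of its top homs is a coproduct of copies of $1$. By (C2), for discrete $Y$, composition with $u_P$ is a bijection from collection morphisms $Y\to P$ to collection morphisms $Y\to(\tau P)^\sharp$.

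Let $Q\in\mathbf{Pre}$. Since $\Delta T1\cong T1$, the collection $Q^\sharp$ is the image under $\Delta$ of its counterpart over $\mathbf{Set}$. As $\Delta$ is strong monoidal, the unit collection $I$, $Q^\sharp$ and $Q^\sharp\otimes Q^\sharp$ are all discrete.

A morphism $Q^\sharp\to(\tau P)^\sharp$ in $\mathbf{OC}_{\mathcal V}$ therefore lifts uniquely to a morphism of collections $h\colon Q^\sharp\to P$. That $h$ preserves the unit and multiplication amounts to two equations, between maps $I\to P$ and between maps $Q^\sharp\otimes Q^\sharp\to P$. They hold after composing with the operad morphism $u_P$, so they hold. The map $h$ preserves (C1) because $\tau u_P$ is the identity. Hence, naturally,
$$\mathbf{OC}_{\mathcal V}(Q^\sharp,P)\cong\mathbf{OC}_{\mathcal V}(Q^\sharp,(\tau P)^\sharp)\cong\mathbf{Pre}(Q,\tau P).\qquad\square$$

Let $L$ be the initial object of $\mathbf{OC}_{\mathbf{Set}}$. It exists by [Le], or by the case $\mathcal V=\mathbf{Set}$ of [F1, Theorem 8.4].

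**Theorem 6.3.** *For every extensive category $\mathcal V$ with finite limits and every $n$, the category $\mathbf{OC}_{\mathcal V}$ has an initial object. Its underlying operad is $\Delta L$.*

*Proof.* For $n=0$ an operad is a monoid in $\mathcal V$, and a contraction says that it has exactly one global element. The trivial monoid is then initial.

Let $n\ge1$. Over $\mathbf{Set}$ the functor $\tau$ is a left adjoint, so $\tau L$ is initial in $\mathbf{Pre}$. By Proposition 6.2, $(\tau L)^\sharp$ is initial in $\mathbf{OC}_{\mathcal V}$.

Over $\mathbf{Set}$, condition (C2) says that $u_L$ is invertible. Applying $\Delta$ shows that the operad morphism $\Delta L\to(\tau L)^\sharp$ is invertible. □

The proof uses neither local smallness nor any colimits beyond coproducts.

## 7 Conclusion

### 7.1 Summary

Model functors are the pullbacks of monadic functors, and they are recognised by a congruence on their own comonad $H_U$. Over bases with absolute subquotients this amounts to three closure conditions. Theorems 4.2–4.4 show that no comparable simplification holds over all bases.

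For a base with finite limits and $n\ge1$, extensivity is exactly what the enriched Batanin–Leinster construction requires. The resulting operad is always obtained from Leinster's by taking copowers of the terminal object.

### 7.2 Future work

Our counterexample for retracts has a finite base. We do not know whether model functors into $\mathbf{Set}$ are closed under retracts. We also do not know exactly which bases make the comparison functor of every model functor invertible: absolute subquotients suffice, and $\mathbf{Set}$ fails.
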